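\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\eps{\varepsilon}
\newcommand\cP{\mathcal{P}}
\newcommand\cB{\mathcal{B}}

\begin{document}

\title[Longest monotone sequences of the totient function]{The structure of the longest nondecreasing sequences of the Euler totient function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M(x)$ be the length of the longest increasing sequence of integers in $[1,x]$ along which $\varphi$ does not decrease. Tao proved that $M(x)-\pi(x)\ll x(\log\log x)^5/\log^2x$. We show that $M(x)-\pi(x)\le(\log4+o(1))x/\log^2x$, and that up to an error $O(x^{9/10+\eps})$ the maximum is attained by a run of numbers $2^kp$ followed by a run of primes. The Hardy--Littlewood conjecture for prime pairs then gives $M(x)=\pi(x)+O(x^{0.45})$. Together with Cram\'er's conjecture it implies that $M(x)-\pi(x)$ is eventually constant, which conditionally answers a question of Pollack, Pomerance and Trevi\~no. Unconditionally, we also obtain an asymptotic in intervals of length $x^{17/30+\eps}$, and a power saving for the sum of divisors function.
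\end{abstract}

\maketitle

\section{Introduction}

Call a finite set of positive integers a \emph{chain} if the Euler function $\varphi$ is nondecreasing on it. For a bounded set $S$ of real numbers, let $M(S)$ be the maximal size of a chain in $S$. Put $[x]\coloneqq[1,x]\cap\mathbb Z$ and $M(x)\coloneqq M([x])$. The primes up to $x$ form a chain, so $M(x)\ge\pi(x)$. Erd\H{o}s \cite{erdos} asked whether $M(x)\sim\pi(x)$. Pollack, Pomerance and Trevi\~no \cite{ppt} proved that $M(x)\le x/(\log x)^{1+o(1)}$ and asked whether
\begin{equation}\label{conj}
M(x)=\pi(x)+O(1).
\end{equation}
Their computations suggest that $M(x)-\pi(x)=64$ from $x=31957$ onwards. Tao \cite{tao} settled the question of Erd\H{o}s by proving
\begin{equation}\label{tao-bound}
M(x)=\left(1+O\left(\frac{(\log\log x)^5}{\log x}\right)\right)\frac{x}{\log x},
\end{equation}
which to our knowledge is the best previous estimate. Our first result finds the true order of the error term in \eqref{tao-bound}.

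\begin{theorem}[Upper bound]\label{thm:main}
For $x\ge2$,
$$\pi(x)\le M(x)\le\pi(x)+\left(\log4+O\left(\frac1{\log x}\right)\right)\frac{x}{\log^2x}.$$
In particular $M(x)-x/\log x\asymp x/\log^2x$ for large $x$.
\end{theorem}

This follows from a formula with a power saving. Let $\cP$ be the set of primes, and put
$$\cB\coloneqq\{2^kp:\ k\ge1,\ p\text{ an odd prime}\},\qquad B(y)\coloneqq M(\cB\cap[y]).$$

\begin{theorem}[Structure theorem]\label{thm:structure}
For every $\eps>0$ and $x\ge2$,
$$M(x)=\pi(x)+\max_{0\le y\le x}\bigl(B(y)-\pi(y)\bigr)+O(x^{9/10+\eps}).$$
\end{theorem}

Tao \cite[\S4.1, \S4.2]{tao} found two obstructions to \eqref{conj}. First, $\cB$ is slightly denser than $\cP$, and if certain prime pairs were much rarer than expected then $M(x)-\pi(x)\gg x/\log^2x$. Second, \eqref{conj} implies that there is a prime between $(p-1)^2$ and $p^2$ for every large prime $p$. We show that, in a quantitative form, these are the only obstructions.

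For $j\ge2$ and odd $h$ with $1\le h\le2^j-3$, let
$$c(j,h)\coloneqq\liminf_{t\to\infty}\frac{\log^2t}{t}\,\#\{p\le t:\ 2^jp-h\in\cP\}.$$
Call a positive integer $t$ \emph{deficient} if $\pi(t+\sqrt t)-\pi(t)<t^{3/8}\log^3t$. Consider the following hypotheses.
\begin{itemize}
\item[(H1)] $\sum_{j,h}2^{-j}c(j,h)>\log4=1.386\dots$.
\item[(H2)] Only finitely many integers are deficient.
\end{itemize}
The Hardy--Littlewood conjecture \cite{hl} predicts that
$$c(j,h)=2\prod_{p>2}\left(1-\frac1{(p-1)^2}\right)\prod_{p\mid h}\frac{p-1}{p-2}.$$
The sum in (H1) would then diverge, and its eleven terms with $j\le4$ would already contribute $1.848\dots$. Hypothesis (H2) holds if the gap after a prime $p$ is $O(p^\delta)$ for some $\delta<1/8$. It is therefore much weaker than Cram\'er's conjectured bound $O(\log^2p)$ \cite{cramer}.

\begin{theorem}[Conditional bounds]\label{thm:cond}
If {\rm(H1)} holds, then $M(x)=\pi(x)+O(x^{0.445+\eps})$ for every $\eps>0$. If {\rm(H1)} and {\rm(H2)} both hold, then $M(x)-\pi(x)$ is constant for large $x$, so that \eqref{conj} is true.
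\end{theorem}

We do not prove \eqref{conj} unconditionally, and we do not identify the constant. A conditional power saving was proposed in \cite[\S4.3]{tao}, as was an asymptotic in intervals of length $x^\theta$ for some $\theta<1$. We obtain the latter unconditionally, for every exponent in the Guth--Maynard prime number theorem.

\begin{theorem}[Short intervals]\label{thm:short}
Fix $\theta>17/30$, and let $I=(x,x+H]$ with $H\ge x^\theta$. As $x\to\infty$, uniformly in $H$,
$$M(I)=(1+o(1))\,\#(I\cap\cP),\qquad M\bigl(I\setminus(\cP\cup\cB)\bigr)\le\left(\tfrac12+o(1)\right)\#(I\cap\cP).$$
\end{theorem}

When $\cB$ does not compete with the primes, no hypothesis is needed for a power saving. Define $M_\sigma$ in the same way as $M$, with the sum of divisors function $\sigma$ in place of $\varphi$. The estimate \eqref{tao-bound} was proved for $M_\sigma(x)$ in \cite[\S4.4]{tao}.

\begin{theorem}[Variants]\label{thm:variants}
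For every $\eps>0$,
$$M([x]\setminus\cB)=\pi(x)+O(x^{0.445+\eps}),\qquad M_\sigma(x)=\pi(x)+O(x^{17/30+\eps}).$$
In particular, the longest chain of odd numbers in $[x]$ has size $\pi(x)+O(x^{0.445+\eps})$.
\end{theorem}

The proofs have two new ingredients. The first is the following estimate, which is nontrivial in intervals as short as $X^{1/3+\eps}$ and allows the two prime factors to be close together.

\begin{proposition}[Products of two primes]\label{prop:two}
Let $X\ge2$, $1\le H\le X$ and $Q\ge1$. Let $S$ be the set of $pq\in[X,X+H]$ with $Q\le p\le q$ prime. Then
$$M(S)\ll\frac HQ+\left(HX^{-1/8}+(HX)^{1/4}\right)\log^2X.$$
\end{proposition}

Combining this with local versions of the arguments of \cite{tao} gives Theorem \ref{thm:short}.

The second ingredient is an exchange argument, which turns the factor $\frac12$ in that theorem into a power saving. Informally, a long stretch of a chain that avoids $\cP\cup\cB$ can be replaced by something better, so it contributes no error at all. On a short stretch that follows a prime, $\varphi(n)/n$ is so close to $1$ that $n$ is a product of two primes, and Proposition \ref{prop:two} applies. On a short stretch between two elements of $\cB$, the ratio $\varphi(n)/n$ is very close to $\frac12$, which is similarly restrictive. The idea of exploiting the factor $\frac12$ was suggested in \cite[\S4.3]{tao}. So was the use of the fact, from \cite[\S9]{ppt}, that a composite number following $p$ in a chain exceeds $p+\sqrt p-1$.

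\subsection{Notation and basic tools}

Implied constants may depend on fixed exponents such as $\eps$ and $\theta$. The letters $p,q$ denote primes. We write $P^+(n)$ and $P^-(n)$ for the largest and smallest prime factors of $n$, with $P^+(1)=1$ and $P^-(1)=\infty$. We abbreviate $\log_2x\coloneqq\log\log x$, and write $|J|$ for the length of an interval $J$.

We use without comment that $M(S\cup S')\le M(S)+M(S')$, and that $M(d\cdot S)=M(S)$ if $S$ is a set of integers coprime to $d$. If $n<n'$ belong to a chain, then
\begin{equation}\label{ratio}
\frac{\varphi(n')}{n'}\ge\left(1-\frac{n'-n}{n'}\right)\frac{\varphi(n)}n.
\end{equation}

For $n=2^kp\in\cB$ we have $\varphi(n)=(n-2^k)/2$. Hence, if $n=2^kp<n'=2^{k'}p'$ both lie in $\cB$, then
\begin{equation}\label{inversion}
\varphi(n)>\varphi(n')\iff n'-n<2^{k'}-2^k.
\end{equation}
We call such a pair an \emph{inversion}. For $2^k\le\sqrt y$ the prime number theorem gives
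$$\pi\left(\frac y{2^k}\right)=\frac y{2^k}\left(\frac1{\log y}+\frac{1+k\log2}{\log^2y}+O\left(\frac{k^2}{\log^3y}\right)\right),$$
and larger $k$ account for $O(\sqrt y)$ elements of $\cB\cap[y]$. Summing over $k\ge1$, as in \cite[\S4.2]{tao}, we get
\begin{equation}\label{countB}
\#(\cB\cap[y])=\pi(y)+\frac{y\log4}{\log^2y}+O\left(\frac y{\log^3y}\right)\qquad(y\ge2).
\end{equation}

The next lemma is essentially \cite[Lemma 2.1 and Remark 2.2]{tao}.

\begin{lemma}[Values of $\varphi(d)/d$]\label{lem:ratio}
For $r>0$ let $\mathcal D_r\coloneqq\{d:\varphi(d)/d=r\}$. Then $\mathcal D_1=\{1\}$ and $\mathcal D_{1/2}=\{2,4,8,\dots\}$, while $\sum_{d\in\mathcal D_r}1/d\le\frac12$ for all other $r$. Moreover $\#(\mathcal D_r\cap[x])\ll x^\eps$ uniformly in $r$.
\end{lemma}

\begin{proof}
For $d>1$, the largest prime dividing the reduced denominator of $\prod_{p\mid d}(1-1/p)$ is $P^+(d)$. By induction, $r$ determines the set $\mathcal Q$ of prime factors of any $d\in\mathcal D_r$. So if $\mathcal D_r$ is nonempty, then $\sum_{d\in\mathcal D_r}d^{-s}=\prod_{p\in\mathcal Q}(p^s-1)^{-1}$ for $s>0$. Take $s=1$ and $s=\eps$. In the latter case the product is $O(1)$, since $p^\eps<2$ for only finitely many $p$.
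\end{proof}

We quote two results on primes in short intervals. The first follows from \cite[Corollary 1.3]{gm} by subdividing the interval.

\begin{lemma}[Guth--Maynard]\label{lem:gm}
Fix $\theta>17/30$. As $x\to\infty$, uniformly for $H\ge x^\theta$,
$$\pi(x+H)-\pi(x)=(1+o(1))\int_x^{x+H}\frac{\mathrm dt}{\log t}.$$
\end{lemma}

The second is due to J\"arviniemi \cite[Theorem 3.2]{jar}. For each $\eps>0$ there is $c>0$ such that any family of disjoint intervals $[t,t+\sqrt t]$, with integers $t\in[x,2x]$ satisfying $\pi(t+\sqrt t)-\pi(t)\le c\sqrt t/\log x$, has $O(x^{0.07+\eps})$ members.

Let $\Gamma(x)$ be the maximum of $\sum_t t^{3/8}\log^2t$ over all families of disjoint intervals $[t,t+\sqrt t]$ with $t\le x$ deficient. A dyadic decomposition gives
\begin{equation}\label{gamma}
\Gamma(x)\ll x^{0.445+\eps},\qquad\text{and}\qquad\Gamma(x)\ll1\ \text{ under (H2)}.
\end{equation}
J\"arviniemi's theorem only affects the exponents in Theorems \ref{thm:cond} and \ref{thm:variants}. For Theorems \ref{thm:main} and \ref{thm:structure} the trivial bound $\Gamma(x)\ll x^{7/8}\log^2x$ is enough.

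Finally, we use standard upper bound sieves \cite{hr}, and the following consequences of Mertens' theorems, valid for $z,L\ge10$ (for the last, see \cite[Lemma 1.5]{tao}):
\begin{equation}\label{mertens}
\sum_{z\le p\le zL}\frac1p\ll\frac{\log L}{\log z},\qquad
\sum_{p>z}\frac1{p\log p}\ll\frac1{\log z},\qquad
\sum_{P^+(d)\le z}\frac{d^{1/\log z}}d\ll\log z.
\end{equation}

\section{Proof of the estimate for products of two primes}\label{sec:two}

We prove Proposition \ref{prop:two} by viewing a chain as a path through lattice points $(p,q)$. Most steps of the path are short, and no step can be repeated often. This is in the spirit of Jarn\'ik's bound \cite{jarnik} for lattice points on convex curves.

We may take $X$ large. If $H<X^{1/3}$ then $H\le(HX)^{1/4}$ and the claim is trivial. The case $H>X^{1/2}$ follows from the remaining one by covering $[X,X+H]$ with $O(HX^{-1/2})$ intervals of length $X^{1/2}$. So assume $X^{1/3}\le H\le X^{1/2}$, and put
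$$T\coloneqq(HX)^{1/4},\qquad\text{so that}\qquad X^{1/3}\le T\le\min(H,X^{3/8}).$$
We will show that $M(S)\ll H/Q+T\log^2X$.

Since $(p+1)(q+1)-pq>2\sqrt X>H$, any two elements $pq$ and $\tilde p\tilde q$ of $S$ satisfy
\begin{equation}\label{opposite}
(\tilde p-p)(\tilde q-q)\le0.
\end{equation}
In particular each value of $q-p$ occurs at most once. At a cost of $O(T)$ we discard the elements with $q-p\le T$. The others satisfy $\varphi(pq)=pq-(p+q)+1$.

A \emph{step} of a chain is a pair of consecutive elements $pq<p'q'$. To a step we attach
$$a\coloneqq p'-p,\qquad b\coloneqq q'-q,\qquad u\coloneqq p'q'-pq=bp+aq+ab.$$
The numbers $u$ are positive integers with sum at most $H$. We claim that
\begin{equation}\label{one-sided}
a+b\le u,\qquad -a\le\frac{pu}{q-p}.
\end{equation}
The first inequality restates $\varphi(pq)\le\varphi(p'q')$. For the second, if $a<0$ then
\begin{equation}\label{identity}
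-a(q-p)\le-a(q-p')=p'(a+b)-u\le pu.
\end{equation}
One-sided bounds of this kind control total variation. Indeed, if a finite sequence lies in an interval of length $\lambda$, and either its increases or its decreases sum to at most $\mu$, then its total variation is at most $\lambda+2\mu$.

Consider first a chain on which $p\le T$. Here $q-p\ge X/(2T)$, so by \eqref{one-sided} the decreases of $p$ sum to at most $2T^2H/X\le T$. Hence there are $O(T)$ steps with $a\ne0$. A step with $a=0$ has $u\ge p\ge Q$, so there are at most $H/Q$ of these.

It now suffices to show that a chain on which $R<p\le2R$, where $T\le R\le\sqrt{2X}$, has $O(T\log X)$ steps, since we can then sum over dyadic $R$. Let $N\ge1$ be the number of steps. We have $p+q\ll X/R$ and $N\le H\ll X/R$. Thus \eqref{one-sided} and $q-p>T$ give
$$\sum u\le H,\qquad\sum|a+b|\ll\frac XR,\qquad\sum|a|\ll R+\frac{RH}T\ll\frac{RH}T.$$
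For a large absolute constant $C$, at least $N/2$ steps therefore satisfy
\begin{equation}\label{short-step}
u\le U\coloneqq\frac{CH}N,\qquad|a+b|\le W\coloneqq\frac{CX}{RN},\qquad|a|\le V\coloneqq\frac{CRH}{TN}.
\end{equation}
Note that $W\gg1$.

A step with $ab\ge0$ has $u>R$, so there are at most $H/R\le T$ such steps. Now fix $a,b$ with $ab<0$. Take two different steps with these values, starting at $pq$ and $\tilde p\tilde q$. By \eqref{opposite}, the terms $b(\tilde p-p)$ and $a(\tilde q-q)$ do not have opposite signs, so
$$|\tilde u-u|=|b|\,|\tilde p-p|+|a|\,|\tilde q-q|\ge\min(|a|,|b|).$$
Hence at most $1+U/|a|+U/|b|$ steps obeying \eqref{short-step} have the given $a,b$. We have $1\le|a|,|b|\le2X$, and each of $a,b$ determines the other up to $O(W)$ choices. Summing over $a,b$ and using $R\ge T$, we obtain
$$N\ll T+VW+UW\log X\ll T+\frac{HX\log X}{TN^2}=T+\frac{T^3\log X}{N^2}.$$
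So $N\ll T\log X$, which proves Proposition \ref{prop:two}.

\section{Short intervals}\label{sec:short}

We turn to Theorem \ref{thm:short}. We may assume $17/30<\theta<3/5$. By Lemma \ref{lem:gm} and subdivision we may also assume $x^\theta\le H\le3x^\theta$, so that $I\subset(x,2x]$ and $\#(I\cap\cP)\sim H/\log x$. Only the upper bounds need proof. We use the scales
$$K\coloneqq\lceil\log^4x\rceil,\qquad L\coloneqq K^2,\qquad Y\coloneqq x^{1/\log_2^3x},\qquad D\coloneqq x^{1/\log_2x}.$$
Define three sets of integers $n\in I$ by the following factorizations.
\begin{itemize}
\item[($A_1$)] $n=dp$ with $d\le D$.
\item[($A_2$)] $n=dps$ with $p>L$, $P^+(d)<p$, $dp\le x^{0.51}$ and $P^-(s)>pL$.
\item[($A_3$)] $n=dp_1p_2p_3$ with $d\le D$ and $x^{0.27}<p_1\le p_2\le p_3$.
\end{itemize}
The first two sets, and their treatment, are adapted from \cite[\S3]{tao}. Let $E$ consist of the $n\in I$ with at least one of the following properties.
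\begin{itemize}
\item[(i)] $n$ has a divisor $d>D$ with $P^+(d)\le Y$.
\item[(ii)] $p^2\mid n$ for some $L<p\le Y$.
\item[(iii)] $n$ has two distinct prime factors in $[Y/L,YL]$.
\item[(iv)] $n=dp_1p_2$ with $d\le D$, $P^+(d)\le L$ and $p_1\le p_2\le p_1L$.
\item[(v)] $n=dp_1p_2s$ with $d,p_1,p_2$ as in (iv), $Y<p_1\le x^{0.27}$ and $P^-(s)>Y$.
\end{itemize}

\begin{lemma}[Decomposition]\label{lem:decomp}
Every integer in $I$ lies in $A_1\cup A_2\cup A_3\cup E$.
\end{lemma}

\begin{proof}
Let $n\notin E$, and write $n=dm$ with $P^+(d)\le Y<P^-(m)$. By (i), $d\le D$, so $m>1$. If $m$ is prime then $n\in A_1$.

Suppose that $p\coloneqq P^+(d)>L$. By (ii) and (iii) we have $p^2\nmid n$ and $P^-(m)>pL$. So $n=(d/p)\,p\,m\in A_2$.

In the remaining case $P^+(d)\le L$ and $m=p_1\cdots p_k$, with $k\ge2$ and $p_1\le\dots\le p_k$. If $p_2>p_1L$ then $n\in A_2$, because $dp_1\le D\sqrt{2x}$. Otherwise (iv) and (v) force $k\ge3$ and $p_1>x^{0.27}$. Then $k=3$ and $n\in A_3$.
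\end{proof}

\begin{proposition}[The exceptional set]\label{prop:E}
We have $\#E\ll H\log_2^8x/\log^2x$.
\end{proposition}

\begin{proof}
We use \eqref{mertens} throughout. In case (i) the divisor can be chosen in $(D,DY]$, and $DY\le H$. So this case contributes
$$\ll H\sum_{d>D,\ P^+(d)\le Y}\frac1d\ll HD^{-1/\log Y}\log Y\ll\frac H{\log^2x}.$$
Since $(YL)^2\le H$, cases (ii) and (iii) contribute $O(H/L)$ and $O(H\log^2L/\log^2Y)$.

In case (iv) we have $\sqrt{x/(dL)}\le p_1\le\sqrt{2x/d}$, and so $H/(dp_1)\ge x^{0.01}$. By the Brun--Titchmarsh inequality there are $O(H/(dp_1\log x))$ choices for $p_2$. The total is $O(H\log^2L/\log^2x)$.

In case (v) we have $H/(dp_1p_2)\ge x^{0.01}$, so the sieve leaves $O(H/(dp_1p_2\log Y))$ choices for $s$. The total is
$$\ll\frac{H\log L}{\log Y}\sum_{p_1>Y}\frac{\log L}{p_1\log p_1}\ll\frac{H\log^2L}{\log^2Y}.$$
The claim follows, as $\log L/\log Y\ll\log_2^4x/\log x$.
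\end{proof}

\begin{proposition}[An isolated prime factor]\label{prop:A2}
We have $M(A_2)\ll H/\log^2x$.
\end{proposition}

\begin{proof}
Choose one factorization $n=dps$ for each $n\in A_2$. Fix $d$ and $R\ge L$, and let $A$ be a nonempty chain with this value of $d$ and with $R<p\le2R$. It suffices to prove $\#A\ll H/(dK)$ and then sum over $d\le x$ and dyadic $R$.

Put $h\coloneqq\min(H,x/(RK))$. Since $dp\le x^{0.51}$ we have $dRK\le H$ and $s>1$. The latter gives $dR^2K^2\le dps\le2x$. Hence
\begin{equation}\label{room}
R\ll h/(dK).
\end{equation}
As $s$ has $O(\log x)$ prime factors, all larger than $RK^2$,
$$\frac{\varphi(n)}n=\frac{\varphi(d)}d\left(1-\frac1p+O\left(\frac1{RK}\right)\right).$$
Let $J$ be an interval of length $h$. If $dps<dp's'$ lie in $A\cap J$, then \eqref{ratio} gives $1/p'\le1/p+O(1/(RK))$, and so
\begin{equation}\label{p-mono}
p'\ge p-O(R/K).
\end{equation}
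Divide $(R,2R]$ into $K$ equal parts. Let $J_k$ be the convex hull of the elements of $A\cap J$ whose prime $p$ is in the $k$th part. By \eqref{p-mono}, $J_k$ and $J_{k'}$ are disjoint unless $|k-k'|\ll1$, so $\sum_k|J_k|\ll h$. Counting the choices of $p$ and $s$ trivially, and using \eqref{room}, we get
$$\#(A\cap J)\ll\sum_{k\le K}\frac RK\left(\frac{|J_k|}{dR}+1\right)\ll\frac h{dK}+R\ll\frac h{dK}.$$
Now cover $I$ by $O(H/h)$ intervals $J$.
\end{proof}

\begin{proposition}[Three large prime factors]\label{prop:A3}
We have $M(A_3)\ll Hx^{-1/200}$.
\end{proposition}

\begin{proof}
Fix $d\le D$ and $p_1\le(2x)^{1/3}$, and put $X\coloneqq x/(dp_1)$ and $H'\coloneqq H/(dp_1)$. At most $1+H'/p_1$ elements have $p_2=p_1$. For the others $p_2p_3$ is coprime to $dp_1$ and lies in $[X,X+H']$. Moreover
$$\frac{(H'X)^{1/4}}{H'}=\left(\frac{x\,d^2p_1^2}{H^3}\right)^{1/4}\le x^{(5/3-17/10)/4+o(1)}=x^{-1/120+o(1)}.$$
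By Proposition \ref{prop:two} with $Q=x^{0.27}$, a chain has at most $H'x^{-1/120+o(1)}$ elements with the given $d,p_1$. Sum over $d$ and $p_1$.
\end{proof}

\begin{proposition}[The main term]\label{prop:A1}
We have
$$M(A_1)\le(1+o(1))\frac H{\log x},\qquad M\bigl(A_1\setminus(\cP\cup\cB)\bigr)\le\left(\frac12+o(1)\right)\frac H{\log x}.$$
\end{proposition}

\begin{proof}
Let $A\subset A_1$ be a chain. For $n=dp\in A$ we have $p\ge x/D>D$, so $\varphi(n)/n=\varphi(d)/d+O(D/x)$. Distinct values of $\varphi(d)/d$ differ by at least $D^{-2}$, and $H/x=o(D^{-2})$. By \eqref{ratio}, the ratio $\varphi(d)/d$ is therefore nondecreasing along $A$. So the convex hulls $I_r$ of the sets $\{dp\in A:d\in\mathcal D_r\}$ are disjoint, and $\sum_r|I_r|\le H$.

Fix $\theta'\in(17/30,\theta)$. By Lemma \ref{lem:gm}, applied to a slightly enlarged interval, the number of $p$ with $dp\in I_r$ is at most
$$(1+o(1))\frac{|I_r|}{d\log x}+O(x^{\theta'}),$$
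uniformly for $d\le D$. Hence
$$\#A\le\frac{1+o(1)}{\log x}\sum_r|I_r|\sum_{d\in\mathcal D_r}\frac1d+O(Dx^{\theta'}).$$
By Lemma \ref{lem:ratio} the inner sum is at most $1$. If $A$ avoids $\cP\cup\cB$, then $r=1$ and $r=\frac12$ do not occur, and the inner sum is at most $\frac12$.
\end{proof}

Lemma \ref{lem:decomp} and Propositions \ref{prop:E}--\ref{prop:A1} prove Theorem \ref{thm:short}.

\section{Main argument}\label{sec:main}

Throughout this section $\theta\in(17/30,3/5)$ is fixed. We will cut a chain at its last element of $\cB$. The lower part is compared with a chain in $\cB$, and the upper part with the primes.

\subsection{The lower part}

The first step in the following proof uses the spacing of fractions, much as in work of Erd\H{o}s \cite{erdos-dist} on the distribution of $\sigma(n)/n$.

\begin{lemma}[Ratios near one half]\label{lem:half}
Let $S$ be the set of $n\in[x]\setminus\cB$ with $|\varphi(n)-n/2|\le x^\theta$. Then $M(S)\ll x^{\theta+1/3+\eps}$.
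\end{lemma}

\begin{proof}
Note that $\theta+1/3>9/10$. We first count the $n=em\in S$ with $(e,m)=1$ and $Z\le e<2Z$, where $x^{1/10}\le Z\le x^{1/3}$. Given $m\le x/Z$, we have
$$\left|\frac{\varphi(e)}e-\frac m{2\varphi(m)}\right|\le\frac{x^\theta}{Z\varphi(m)}.$$
Distinct fractions with denominators below $2Z$ are at least $(2Z)^{-2}$ apart. So there are $O(1+Zx^\theta/\varphi(m))$ possible values of $\varphi(e)/e$. By Lemma \ref{lem:ratio}, each arises from $O(x^{\eps/2})$ integers $e$. Summing over $m$ gives $O(x^{\eps/2}(x/Z+Zx^\theta\log x))$, and the sum of this over dyadic $Z$ is acceptable.

We may thus discard all $n$ having a divisor $e\in[x^{1/10},x^{1/3}]$ coprime to $n/e$. We also discard the $n\le x^{9/10}$, and the $O(x^{5/6})$ integers divisible by some $p^k>x^{1/3}$ with $k\ge2$.

For a remaining $n$, each prime power exactly dividing $n$ is either less than $x^{1/10}$, or a prime larger than $x^{1/3}$. Let $d$ be the product of those of the first kind. Then $d<x^{1/10}$, since otherwise some partial product would lie in $[x^{1/10},x^{1/5}]$. So $n=dm$, where $m$ is a product of one or two primes larger than $x^{1/3}$. It follows that
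$$\frac{\varphi(d)}d=\frac{\varphi(n)}n+O(x^{-1/3})=\frac12+O(x^{-3/10}).$$
But $|\varphi(d)/d-\frac12|$ is either $0$ or at least $1/(2d)$. For large $x$, Lemma \ref{lem:ratio} therefore gives $d=2^k$ with $k\ge1$. As $n\notin\cB$, the number $m$ has two prime factors. By Proposition \ref{prop:two} on dyadic intervals, with $Q=x^{1/3}$, each of the $O(\log x)$ values of $k$ contributes $O(x^{7/8}\log^2x)$ elements to a chain.
\end{proof}

\begin{proposition}[Comparison with $\cB$]\label{prop:lower}
If $A\subset[x]$ is a chain on which $\varphi\le x/2$, then $\#A\le B(x)+O(x^{9/10+\eps})$.
\end{proposition}

\begin{proof}
We may assume that $x$ is large, and that $A$ has maximal size among chains satisfying the hypothesis. Let $\mathcal C\subset\cB$ consist of the numbers $2p$ and $4p$ with $p$ odd, and the numbers $8p$ with $p\equiv1\pmod3$. By \eqref{inversion}, an inversion with $k'\le3$ must be a pair $2(4p-1)<8p$ with $4p-1$ prime. This is impossible when $p\equiv1\pmod 3$. So $\varphi$ is nondecreasing on $\mathcal C$, and
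$$\#(\mathcal C\cap[t])\sim\left(\frac12+\frac14+\frac1{16}\right)\frac t{\log t}=\frac{13}{16}\,\frac t{\log t}.$$

We first show that the primes in $A$ are bounded by an absolute constant. Suppose that $q\in A$ is a large prime. The hypothesis gives $2q-2\le x$. Take $q$ to be the largest prime in $A$. Every $n\in\cB\cap[2q-2]$ has $\varphi(n)<q-1=\varphi(q)$, so $A\cap(q,2q-2]$ avoids $\cP\cup\cB$. Theorem \ref{thm:short}, applied to $(\sqrt q,q]$ and $(q,2q-2]$, gives
$$\#(A\cap[2q-2])\le\left(\frac32+o(1)\right)\frac q{\log q}.$$
Replace this part of $A$ by $\mathcal C\cap[2q-2]$, which has $(\frac{13}8+o(1))q/\log q$ elements, all with totient less than $\varphi(q)$. The result is a larger chain satisfying the hypothesis, a contradiction.

Now remove from $A$ the elements up to $x^{9/10}$, and the at most $\sqrt x$ elements $2^kp\in\cB$ with $2^k>\sqrt x$. The remaining chain $A'$ contains no primes. Deleting the points of $A'\cap\cB$ from $(x^{9/10},x]$ leaves a union of intervals, which we call \emph{gaps}. A gap is \emph{wide} if it has length at least $x^\theta$, and \emph{narrow} otherwise.

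Let $J$ be a wide gap. Let $\mathcal C_J$ consist of the numbers $2p$ and $4p$ in $J$ at distance at least $\sqrt x$ from both endpoints. By Theorem \ref{thm:short} and Lemma \ref{lem:gm},
$$\#(A'\cap J)\le\left(\frac12+o(1)\right)\int_J\frac{\mathrm dt}{\log t},\qquad\#\mathcal C_J=\left(\frac34+o(1)\right)\int_J\frac{\mathrm dt}{\log t},$$
uniformly in $J$. So $\#(A'\cap J)\le\#\mathcal C_J$. By \eqref{inversion}, no element of $\mathcal C_J$ forms an inversion with an element of $A'\cap\cB$. Hence $(A'\cap\cB)\cup\bigcup_J\mathcal C_J$ is a chain in $\cB\cap[x]$. It follows that at most $B(x)$ elements of $A'$ lie in $\cB$ or in wide gaps.

The leftmost gap, if narrow, contains $O(x^\theta)$ integers. Any other narrow gap has endpoints $b<b'$, where $b\in A'\cap\cB$, and either $b'\in A'\cap\cB$ or $b'=x$. An element $n$ of $A'$ in this gap satisfies
$$\frac{b-\sqrt x}2\le\varphi(n)\le\frac{b'}2,$$
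so $|\varphi(n)-n/2|\le x^\theta$. By Lemma \ref{lem:half} there are $O(x^{\theta+1/3+\eps/2})$ such elements in all. We conclude by taking $\theta$ close to $17/30$.
\end{proof}

\subsection{The upper part}

\begin{proposition}[Comparison with the primes]\label{prop:upper}
For $0\le y\le x$,
$$M\bigl((y,x]\setminus\cB\bigr)\le\pi(x)-\pi(y)+O\bigl(1+y^\theta+\Gamma(x)\bigr).$$
\end{proposition}

\begin{proof}
We may assume that $x,y$ are integers and, at a cost of $O(1)$, that $y$ is large. Let $A\subset(y,x]\setminus\cB$ be a chain. The primes of $A$ split the other integers of $(y,x]$ into \emph{blocks} $(t,z]$. Here $t$ is $y$ or a prime of $A$, and $z+1$ is the next prime of $A$, with $z=x$ if there is none. Call a block \emph{bad} if
$$\#(A\cap(t,z])>\pi(z)-\pi(t).$$
It suffices to bound the number of elements of $A$ in bad blocks. Inside a block $A$ avoids $\cP\cup\cB$, so by Theorem \ref{thm:short} a bad block has $z-t<t^\theta$. In particular the first block contributes $O(y^\theta)$.

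Let $(p,z]$ be any other bad block, and put $H\coloneqq z-p<p^\theta$. Each $n\in A\cap(p,z]$ is composite and has $\varphi(n)\ge p-1$, so
\begin{equation}\label{rough}
\sqrt n\le\frac n{P^-(n)}\le n-\varphi(n)\le H+1.
\end{equation}
There is at least one such $n$, so $H+1>\sqrt p$. Also $P^-(n)\gg p^{2/5}$, so every such $n$ is a product of two primes. Proposition \ref{prop:two} now gives
\begin{equation}\label{bad-block}
\pi(z)-\pi(p)+1\le\#(A\cap(p,z])\ll Hp^{-1/8}\log^2p.
\end{equation}

Put $t_1\coloneqq p-1$ and $t_{i+1}\coloneqq\lfloor t_i+\sqrt{t_i}\rfloor+1$. Let $m$ be the number of the disjoint intervals $[t_i,t_i+\sqrt{t_i}]$ that lie in $[p-1,z]$. Then $m\ge1$ and $m\asymp H/\sqrt p$. By \eqref{bad-block} these intervals contain $O(mp^{3/8}\log^2p)$ primes in total. As $p$ is large, at least half of $t_1,\dots,t_m$ are deficient. Using \eqref{bad-block} again,
$$\#(A\cap(p,z])\ll\sum_{i\le m:\ t_i\text{ deficient}}t_i^{3/8}\log^2t_i.$$
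The intervals $[p-1,z]$ of two blocks are disjoint unless the blocks are adjacent. Summing separately over the even-numbered and odd-numbered blocks, we obtain a total of $O(\Gamma(x))$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:structure}}

Any chain in $[y]$ can be extended by the primes in $(y,x]$. Hence
\begin{equation}\label{monotone}
M(x)-\pi(x)\ge M(y)-\pi(y)\ge B(y)-\pi(y)\qquad(0\le y\le x).
\end{equation}
Conversely, let $A\subset[x]$ be a chain of size $M(x)$. Let $y$ be the largest element of $A\cap\cB$, or $y=0$ if there is none. On $A\cap[y]$ we have $\varphi\le y/2$. Applying Proposition \ref{prop:lower} to $A\cap[y]$ and Proposition \ref{prop:upper} to the rest of $A$, we find that
\begin{equation}\label{master}
M(x)-\pi(x)\le B(y)-\pi(y)+O\bigl(1+y^{9/10+\eps}+\Gamma(x)\bigr).
\end{equation}
Together with \eqref{monotone} and \eqref{gamma}, this proves Theorem \ref{thm:structure}. Theorem \ref{thm:main} follows from $B(y)\le\#(\cB\cap[y])$ and \eqref{countB}.

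\subsection{Proof of Theorem \ref{thm:cond}}

Assume (H1). Choose an integer $k_0$ and $\eta>0$ such that
$$\sum_{1\le k\le k_0}\ \sum_{2\le j\le k_0}\ \sum_h2^{-k-j}c(j,h)>\log4+2\eta.$$
For $k,j,h$ in these ranges, and an odd prime $p\le y/2^{k+j}$ with $2^jp-h$ prime, the pair
$$2^k(2^jp-h)<2^{k+j}p$$
is an inversion by \eqref{inversion}. Different quadruples $(k,j,h,p)$ give different pairs. For large $y$ we thus get a graph on $\cB\cap[y]$ with at least $(\log4+2\eta)y/\log^2y$ edges, each of which is an inversion.

Adjacent vertices differ by at most $4^{k_0}$. So two edges with a common vertex $n>\sqrt y$ give three distinct integers $n,n+c_1,n+c_2$, with $c_1,c_2$ bounded, each of which is a prime times a bounded power of $2$. None of the three has an odd prime factor below $y^{1/3}$. By the upper bound sieve in dimension three, there are $O(y/\log^3y)$ such $n$, with a constant depending on $k_0$. Since degrees are bounded, all but $O(y/\log^3y)$ of the edges are disjoint from every other edge.

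A chain omits a vertex of each of these edges. By \eqref{countB} we conclude that
$$B(y)\le\pi(y)-\eta\frac y{\log^2y}$$
for large $y$. This absorbs the term $y^{9/10+\eps}$ in \eqref{master}, so $M(x)-\pi(x)\ll1+\Gamma(x)$. By \eqref{gamma} this is $O(x^{0.445+\eps})$, and it is $O(1)$ under (H2). In the latter case $M(x)-\pi(x)$ is bounded, integer-valued and, by \eqref{monotone}, nondecreasing. It is therefore eventually constant.

\section{Variants, remaining obstacles, and questions}

\subsection{Proof of Theorem \ref{thm:variants}}

The lower bounds come from the primes. The upper bound for $M([x]\setminus\cB)$ follows from Proposition \ref{prop:upper} with $y=0$, and \eqref{gamma}.

For $\sigma$, the substitute for Lemma \ref{lem:ratio} is
\begin{equation}\label{zhang}
\sum_{d:\ \sigma(d)/d=r}\frac1d\le\zeta(2)\zeta(3)-1<0.98\qquad(r\ne1).
\end{equation}
This is what the argument of S.~Zhang in \cite[\S4.4]{tao} proves. There the sum is written as $\sum_\gamma1/(\gamma s_\gamma)$ over powerful numbers $\gamma$, and it is shown that $\sum_\gamma1/\gamma\le\zeta(2)\zeta(3)$ and $\sum_\gamma(1-1/s_\gamma)/\gamma\ge1$. Our arguments then need the following changes.

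\begin{itemize}
\item In Section \ref{sec:two}, traverse the chain in decreasing order and put $u\coloneqq pq-p'q'$. Since $\sigma(pq)=pq+p+q+1$, we again have $a+b\le u$. In \eqref{identity} we now get $-a(q-p')=p'(a+b)+u\le(p'+1)u\le pu$. So \eqref{one-sided} holds, and the rest of the proof of Proposition \ref{prop:two} is unchanged.

\item The inequality \eqref{ratio} holds for $\sigma$. In Proposition \ref{prop:A2}, $1-1/p$ becomes $1+1/p$ and \eqref{p-mono} becomes $p'\le p+O(R/K)$, which gives the same bounded overlap. In Proposition \ref{prop:A1}, the errors in comparing ratios are multiplied by $\sigma(d)/d\ll\log x$, and remain $o(D^{-2})$. By \eqref{zhang} we obtain $M_\sigma(I\setminus\cP)\le(0.98+o(1))\#(I\cap\cP)$ for $I$ as in Theorem \ref{thm:short}.

\item In Proposition \ref{prop:upper}, take $y$ to be a large constant, and attach each block to the prime of the chain that follows it. The last block, if bad, contributes $O(x^\theta)$. Any other bad block has the form $[z,p)$ with $H\coloneqq p-z\le z^\theta$. An element $n$ of the chain in it is composite, with $n+n/P^-(n)+1\le\sigma(n)\le p+1$. So $\sqrt z\le n/P^-(n)\le H$, which replaces \eqref{rough}. Packing the intervals $[t_i,t_i+\sqrt{t_i}]$ into $[z,p]$, starting from $t_1=z$, we see as before that these blocks contribute $O(\Gamma(x))$.
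\end{itemize}
Thus $M_\sigma(x)\le\pi(x)+O(x^\theta+\Gamma(x))$ for every $\theta>17/30$, and \eqref{gamma} completes the proof.

\subsection{The constant $\log4$}

Any reduction of the constant in Theorem \ref{thm:main} would produce many prime pairs, by a variant of \cite[Proposition 4.5]{tao}. Fix $\eta>0$, and suppose that $M(x)\le\pi(x)+(\log4-\eta)x/\log^2x$ for some large $x$. Deleting the larger member of every inversion turns $\cB\cap[x]$ into a chain. By \eqref{countB}, at least $(\eta-o(1))x/\log^2x$ elements are deleted. At most $(\eta/2+o(1))x/\log^2x$ elements $2^kp\le x$ have $2^k>4\eta^{-1}\log x$. So there are $\gg\eta x/\log^2x$ numbers $2^kp\le x$ for which $2^jp-h$ is prime for some
$$0<h<2^j<2^k\le4\eta^{-1}\log x.$$
We know of no method that gives such a lower bound.

\subsection{Questions}

The exponent $3/8$ in (H2) comes from Proposition \ref{prop:two} with $H=\sqrt X$. A random model suggests that $1/3$ is the right exponent there, and it would be interesting to prove this. It also remains open whether the eventual value in Theorem \ref{thm:cond} is $64$. Deciding this by our method would require explicit forms of (H1), (H2) and of the estimates above, together with a finite computation.

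\end{document}
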